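\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,esint}
\usepackage{geometry}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}

\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[]{Nonnegative Ricci curvature, K\"ahler metrics,\\ and shrinking loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On an open manifold with $\Ric\ge 0$, noncontractible loops at distance $r$ from a base point can have length $r^{-\beta}$, and every $\beta>0$ occurs when the dimension is large. We show that for K\"ahler metrics the critical exponent is $1$. If the K\"ahler class is a multiple of an integral class, then at most points of an $R$-ball every noncontractible loop has length at least $c/R$. Conversely, every $\beta<1$ is realized by a complete exact K\"ahler metric with $\Ric>0$ and fundamental group $\Z$; its asymptotic orbits have Hausdorff dimension $1+\beta$. For Killing fields we prove a scale invariant form of the lower bound, with no assumption on the K\"ahler class.
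\end{abstract}

\maketitle

\tableofcontents

\parskip=5pt plus 1pt

\section{Introduction}

Noncontractible loops in an open (complete and non-compact) manifold with $\Ric\ge 0$ may become arbitrarily short at infinity. For a point $x\in M$, we write $\sys(x)$ for the length of the shortest noncontractible loop based at $x$, with $\sys(x)=\infty$ if there is none. Under nonnegative sectional curvature, the distance non-increasing retraction onto the soul gives $\sys$ a positive lower bound. In contrast, Nabonnand \cite{Nab} found a metric with $\Ric>0$ on $\R^3\times S^1$ whose circle factor shrinks to a point. Pan and Wei \cite{PW} used circles of length comparable to $r^{-\beta}$, where $r$ is the distance to a base point, to produce Ricci limit spaces containing an isometric orbit of Hausdorff dimension $1+\beta$. Any $\beta>0$ is possible in their construction once the dimension is large enough.

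In this paper, we ask how fast loops can shrink when the metric is K\"ahler. We first give some background on this question.

The exponent $\beta=1$ has an algebraic meaning. Wei \cite{Wei} realized every finitely generated torsion-free nilpotent group as the fundamental group of an open manifold with $\Ric>0$, by shrinking a nilmanifold. For the Heisenberg group, suppose that the two generators have length $h(r)\to 0$ and their commutator has length $k(r)$. The nilmanifold then has curvature of order $k^2/h^4$, and the construction needs this to be $O(r^{-2})$. Thus $k=o(1/r)$. For instance, in the $13$-dimensional example of Navarro, Pan and Zhu \cite{NPZ}, the commutator has length of order $r^{-1.06}$.

On the K\"ahler side, Datar, Pingali and Seshadri \cite{DPS} proved that positive bisectional curvature forces the fundamental group of an open manifold to be finite. Positive Ricci curvature does not; see the recent examples of Liu and Zhu \cite{LZ}. The Ricci-flat metrics of Tian and Yau \cite{TY} in complex dimension $n$ contain circles that shrink like $r^{-(n-1)/(n+1)}$. As far as we know, no bound on the exponent that is independent of the dimension was known for K\"ahler metrics.

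Our main result gives such a bound. It assumes no symmetry, no bound on the sectional curvature, and no finite generation of $\pi_1(M)$.

\begin{thmA}
Let $(M,p,\omega)$ be an open K\"ahler manifold with $\Ric\ge 0$. Suppose that one of the following holds:\\
(a) $[\omega]\in H^2(M;\R)$ is a real multiple of an integral class (for example, $\omega$ is exact);\\
(b) $\Ric>0$ at some point and the scalar curvature is bounded.\\
Then there is a constant $C=C(M,p)$ such that
$$\vol\{x\in B_R(p)\ |\ \sys(x)\le\delta\}\le C\cdot\delta R\cdot\vol B_R(p)$$
for all $R\ge 1$ and $\delta>0$.
\end{thmA}

By volume comparison, Theorem A implies that for each $\epsilon>0$, every ball of radius $\epsilon R$ in $B_R(p)$ contains a point with $\sys\ge c(\epsilon)/R$. The next theorem shows that the power of $R$ cannot be lowered.

\begin{thmB}
For every $\beta\in(0,1)$ and every $m\ge m_0(\beta)$, there are a complete exact K\"ahler metric with $\Ric>0$ on $M=\C^*\times\C^m$, a point $p$, and constants $c,C>0$ with the following properties.\\
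(1) For all large $R$, the ball $B_R(p)$ contains a ball of radius $cR$ on which $\sys\le CR^{-\beta}$.\\
(2) A generator $\gamma$ of $\pi_1(M)=\Z$ satisfies
$$c\cdot j^{1/(1+\beta)}\le d(\gamma^j\tilde p,\tilde p)\le C\cdot j^{1/(1+\beta)}$$
for all $j\in\Z_+$. In particular, the limit orbit has Hausdorff dimension $1+\beta$ in every asymptotic cone of the universal cover.
\end{thmB}

We give some remarks on Theorems A and B.

\begin{rems}
(1) The conclusion of Theorem A is invariant under bi-Lipschitz changes of the metric, given volume doubling. It fails whenever $\sys=o(1/r)$ at infinity. Hence the examples of Pan and Wei with $\beta>1$, the Heisenberg example in \cite{NPZ}, and their products with closed manifolds are not bi-Lipschitz to any K\"ahler manifold as in Theorem A.\\
(2) The two theorems determine the critical exponent when the dimension is unrestricted. We do not know the best exponent in a fixed dimension, nor whether $\beta=1$ itself occurs.\\
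(3) One would like to know whether a finitely generated fundamental group of an open K\"ahler manifold with $\Ric\ge 0$ must be virtually abelian. We do not settle this question. Theorem A rules out Wei's mechanism, but we cannot prove that a non-abelian nilpotent group always produces loops of length $o(1/r)$.
\end{rems}

For continuous symmetries, conditions (a) and (b) are unnecessary, and the constant depends only on the dimension. Recall that a smooth function $H$ is a \textit{Killing potential} if $J\nabla H$ is a Killing field. On a simply connected K\"ahler manifold, every holomorphic Killing field has a potential.

\begin{thmC}
Let $X$ be an open K\"ahler manifold of complex dimension $n$ with $\Ric\ge 0$, and let $H$ be a non-constant Killing potential. Then for every ball $B_R\subseteq X$,
$$\Big(\osc_{B_R}H\Big)\cdot\fint_{B_R}\frac{1}{|\nabla H|}\le C(n)\cdot R.$$
\end{thmC}

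We say that a vector field $Z$ on $(X,p)$ \textit{shrinks} if there are $\epsilon>0$, $R_i\to\infty$, and $\delta_i\to 0$ such that $|Z|\le\delta_i$ on a subset of $B_{R_i}(p)$ of volume at least $\epsilon\cdot\vol B_{R_i}(p)$. No condition is imposed on the rest of the ball.

\begin{corD}
Let $X$ be a simply connected open K\"ahler manifold with $\Ric\ge 0$, and let $\mathfrak n$ be a nilpotent Lie algebra of holomorphic Killing fields. If $Z\in\mathfrak n$ shrinks, then $[Y,Z]=0$ and $\omega(Y,Z)\equiv 0$ for all $Y\in\mathfrak n$. In particular, if $\mathfrak n$ is generated by shrinking fields, then it is abelian and its orbits are isotropic.
\end{corD}

\noindent\textbf{Outline of the proof.} Theorems A and C rest on one estimate (Lemma \ref{gradient}). If a function $\varphi$ is bounded above, has Laplacian bounded below, and is not too negative at one point, then the average of $|\nabla\varphi|$ over an $R$-ball is $O(R)$. The K\"ahler structure supplies such functions whose gradients must be large wherever loops are short.

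For Theorem A, we twist a positive line bundle by a unitary character $\chi$ and construct a holomorphic section $s_\chi$ that is normalized at the base point. The estimate applies to $\log|s_\chi|$. The phase of the meromorphic function $s_\chi/s_1$ turns by $\chi(\gamma)$ along a loop in the class $\gamma$. By the Cauchy--Riemann equations, a loop of length $\delta$ therefore forces $\log|s_\chi/s_1|$ to have gradient of order $1/\delta$ nearby. Averaging over $\chi$ treats all homotopy classes together. For Theorem C, we replace $\log|s_\chi|$ by a Legendre transform of the integral of $H$ along its gradient flow.

The individual tools are classical. Sections with a prescribed value at a point are obtained by H\"ormander's method, as in Tian \cite{Tian}; their use on open manifolds with positive Ricci curvature goes back to Mok \cite{Mok}. The integral of the moment map appears in Mundet i Riera \cite{Mun}, and the plurisubharmonicity of its Legendre transform is an instance of Kiselman's minimum principle \cite{Kis}. The metrics in Theorem B have the form used by Calabi \cite{Cal}, LeBrun \cite{LeB}, and Pedersen and Poon \cite{PP}. As in \cite{Wei,PW}, their Ricci curvature is made positive by taking the dimension large.

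\section{Preliminaries}

\subsection{Conventions}

Manifolds are connected. A K\"ahler manifold has complex dimension $n$ and K\"ahler form $\omega=g(J\cdot,\cdot)$. We put $d^cu=-du\circ J$. Then $dd^c=2i\partial\bar\partial$, $\mathrm{tr}_\omega dd^cu=\Delta u$, and $\mathrm{tr}_\omega\omega=n$. A Hermitian holomorphic line bundle has curvature form $\Theta=-dd^c\log|e|$, where $e$ is any local holomorphic frame. By the Poincar\'e--Lelong formula, a nonzero holomorphic section $s$ satisfies
\begin{equation}\label{PL}
\Delta\log|s|\ge-\mathrm{tr}_\omega\Theta
\end{equation}
in the sense of distributions. A function $\varphi$ is \textit{$\omega$-plurisubharmonic} if $v+\varphi$ is plurisubharmonic whenever $dd^cv=\omega$ locally. We write $f\asymp g$ when $f/g$ lies between two positive constants.

We use the following form of the $L^2$ estimate.

\begin{thm}\cite[Th\'eor\`eme 4.1]{Dem}\label{L2}
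Let $N$ be a complete K\"ahler manifold and let $E$ be a Hermitian holomorphic line bundle with curvature $\Theta$. Let $v$ be a smooth, compactly supported, $\bar\partial$-closed $(0,1)$-form with values in $E$. Suppose that $\Theta+\Ric\ge 0$ on $N$ and $\Theta+\Ric\ge\omega$ on the support of $v$. Then there is a section $u$ with $\bar\partial u=v$ and $\int|u|^2\le C(n)\int|v|^2$.
\end{thm}

\subsection{Nonnegative Ricci curvature}

Let $X$ be a complete manifold of real dimension $N\ge 2$ with $\Ric\ge 0$. It satisfies volume doubling and the $L^1$ Poincar\'e inequality \cite{Bus}, with constants depending only on $N$. We collect some standard consequences. For a function $h\ge 0$, we write $\mathcal Mh(x)=\sup_{0<r\le 1}\fint_{B_r(x)}h$.

\begin{prop}\label{analysis}
(1) If $u\ge 0$ is superharmonic on $B_{8R}(p)$ and $\tau=1/N$, then
$$\Big(\fint_{B_{2R}(p)}u^{1+\tau}\Big)^{1/(1+\tau)}\le C(N)\cdot\operatorname*{ess\,inf}_{B_R(p)}u.$$
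(2) If $v\ge 0$ is smooth and $\Delta v\ge-Kv$, then $v(x)\le C(N,K)\fint_{B_1(x)}v$.\\
(3) If $f\in W^{1,1}_{loc}(X)$ is continuous at $x$ and $y$, and $d(x,y)\le 1/2$, then
$$|f(x)-f(y)|\le C(N)\cdot d(x,y)\cdot\big(\mathcal M|\nabla f|(x)+\mathcal M|\nabla f|(y)\big).$$
(4) For $R\ge 1$ and $\lambda>0$,
$$\vol\{x\in B_R(p)\ |\ \mathcal Mh(x)\ge\lambda\}\le\frac{C(N)}{\lambda}\int_{B_{2R}(p)}h.$$
\end{prop}

Statements (1) and (2) are the weak Harnack and mean value inequalities given by Moser iteration; see \cite{SC}. For (3) and (4), see \cite[Sections 3 and 14]{HK}.

We also need two facts about covering spaces.

\begin{thm}\cite{KW}\label{nilpotent}
The fundamental group of an open manifold with $\Ric\ge 0$ contains a nilpotent subgroup of finite index.
\end{thm}

This holds whether or not the group is finitely generated. The next lemma is a standard counting argument; compare \cite{KW}.

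\begin{lem}\label{covering}
Let $M$ be a complete $N$-manifold with $\Ric\ge 0$, and let $\pi:(\widetilde M,\tilde p)\to(M,p)$ be its universal cover. For every measurable $h\ge 0$ on $M$,
$$\fint_{B_R(p)}h\le 3^N\fint_{B_{3R}(\tilde p)}h\circ\pi.$$
\end{lem}

\begin{proof}
Choose a measurable set $D\subseteq B_R(\tilde p)$ that maps bijectively onto $B_R(p)$. Let $S$ be the set of deck transformations that move $\tilde p$ by at most $2R$. The sets $\gamma D$ with $\gamma\in S$ are disjoint, lie in $B_{3R}(\tilde p)$, and cover $B_R(\tilde p)$. Hence
$$\#S\cdot\int_{B_R(p)}h\le\int_{B_{3R}(\tilde p)}h\circ\pi,\qquad \#S\cdot\vol B_R(p)\ge\vol B_R(\tilde p).$$
The result follows by dividing and applying volume comparison.
\end{proof}

\section{K\"ahler metrics with shrinking loops}\label{sec_examples}

This section proves Theorem B. We fix $\beta\in(0,1)$ and put $\kappa=1/(1+\beta)\in(1/2,1)$. We choose $a\ge 1$ with $1/a<2\kappa-1$ and set
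$$\alpha=2\kappa-1/a\in(1,2).$$
All constants in this section depend only on $\alpha$ and $a$. In particular, they do not depend on $m$.

\subsection{The metric}

For $t\in\R$ and $\nu\ge 0$, we define
$$y=(1+\nu)^a,\qquad \rho=(t^2+y^2)^{1/2}\ge 1,\qquad A(t,\nu)=\rho^\alpha,$$
$$B=A_{tt}=\alpha\rho^{\alpha-4}\big((\alpha-1)t^2+y^2\big),\qquad G(t,\nu)=\int_\nu^\infty B(t,\nu')\,d\nu'.$$

\begin{lem}\label{G}
The function $G$ is smooth and satisfies
$$G\asymp\rho^{2\kappa-2},\qquad |G_t|\le CG/\rho,\qquad |G_{tt}|\le CG/\rho^2.$$
\end{lem}

\begin{proof}
We have $B\asymp\rho^{\alpha-2}$ and $|\partial_t^jB|\le C_jB\rho^{-j}$. Changing the variable of integration,
$$G\asymp\int_y^\infty(t^2+z^2)^{\alpha/2-1}z^{1/a-1}\,dz.$$
The integral converges because $\alpha-2+1/a=2\kappa-2<0$. The range $y\le z\le\rho$ contributes at most $C\rho^{2\kappa-2}$, and the range $z\ge\rho$ contributes an amount comparable to $\rho^{2\kappa-2}$. Smoothness and the derivative bounds follow by differentiating under the integral, since $\rho(t,\nu')\ge\rho(t,\nu)$ for $\nu'\ge\nu$.
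\end{proof}

We use coordinates $(e^{t+i\theta},w)$ on $M=\C^*\times\C^m$. The equation
$$|w|^2=\nu e^{A(t,\nu)}$$
defines $\nu\ge 0$ as a smooth function on $M$. Indeed, the right side has positive $\nu$-derivative and maps $[0,\infty)$ onto itself.

Where $w\ne 0$, we put $\sigma=\log|w|^2=\log\nu+A$ and $\eta=d^c\sigma$. Then $d\eta$ is the pullback of a positive multiple of the Fubini--Study form on $\C P^{m-1}$; we denote the corresponding metric by $g_0$. For a function $f(t,\sigma)$,
\begin{equation}\label{ddc}
dd^cf=f_{tt}\,dt\wedge d\theta+f_{t\sigma}(dt\wedge\eta+d\sigma\wedge d\theta)+f_{\sigma\sigma}\,d\sigma\wedge\eta+f_\sigma\,d\eta.
\end{equation}
Thus $dd^cf$ is positive (nonnegative) when both $f_\sigma$ and the Hessian of $f$ in $(t,\sigma)$ are positive (nonnegative).

Choose $k(t)$ with $k''=G(t,0)$, and define
$$\Phi=k(t)+\nu+\nu A-\int_0^\nu A(t,\nu')\,d\nu',\qquad \omega=dd^c\Phi.$$
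The function $\Phi$ is smooth on $M$. It is the partial Legendre transform $\nu\sigma-K$ of
$$K(t,\nu)=\nu\log\nu-\nu+\int_0^\nu A(t,\nu')\,d\nu'-k(t),$$
which satisfies
$$K_\nu=\sigma,\qquad K_{tt}=-G,\qquad K_{\nu\nu}=V:=1/\nu+A_\nu.$$
Hence $\Phi_\sigma=\nu$, and the Hessian of $\Phi$ in $(t,\sigma)$ is the quadratic form $G\,dt^2+V\,d\nu^2$, where $V\,d\nu=d\sigma-A_t\,dt$. By \eqref{ddc}, the metric on $\{w\ne 0\}$ is
\begin{equation}\label{metric}
g=G(dt^2+d\theta^2)+V\,d\nu^2+V^{-1}(\eta-A_t\,d\theta)^2+\nu g_0.
\end{equation}
Near $w=0$ we have $\Phi=k(t)+e^{-A(t,0)}|w|^2+O(|w|^4)$. Therefore $\omega$ is an exact K\"ahler form on all of $M$.

\subsection{Ricci curvature}

\begin{prop}\label{ricci}
If $m$ is sufficiently large, then $\omega$ has $\Ric>0$.
\end{prop}

\begin{proof}
Put $\ell=\log\nu$. Subscripts $t$ and $\ell$, and the Hessian $D^2$, now refer to the coordinates $(t,\ell)$. The Hessian of $\Phi$ in $(t,\sigma)$ has determinant $G/V$, and $\nu V=1+A_\ell$. Relative to $dt\,d\theta$ times the Euclidean volume of $\C^m$, the volume density is thus a constant multiple of
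$$\frac GV\,\nu^{m-1}e^{-m\sigma}=\frac{G}{1+A_\ell}\,e^{-mA}.$$
So the Ricci form is $\frac12dd^cF$, where
$$F=mA+\phi,\qquad \phi=\phi_1+\phi_2,\qquad \phi_1=\log(1+A_\ell),\qquad \phi_2=-\log G.$$
Since $\sigma=\ell+A$, any function $f$ has $f_\sigma=f_\ell/(1+A_\ell)$, and its Hessian in $(t,\sigma)$ is $D^2f-f_\sigma D^2A$. In particular, the Hessian of $A$ in $(t,\sigma)$ is
$$P:=\frac{D^2A}{1+A_\ell}.$$

We first bound $P$ from below. Let $x=\nu/(1+\nu)$ and $q=xy^2/\rho^2\le 1$. Then
$$y_\ell=axy,\qquad y_{\ell\ell}\ge y_\ell,\qquad A_\ell=\alpha a\rho^\alpha q.$$
As a function of $(t,y)$, $A$ has Hessian at least $\alpha(\alpha-1)\rho^{\alpha-2}$ times the identity, and $A_y>0$. Hence
$$D^2A\ge\alpha(\alpha-1)\rho^{\alpha-2}dt^2+A_\ell\,d\ell^2.$$
Because $1+A_\ell\le C\rho^\alpha$, this gives
\begin{equation}\label{P}
P\ge c\,(\rho^{-2}dt^2+q\,d\ell^2),\qquad P\ge c\,\frac{A_\ell}{1+A_\ell}(\rho^{-2}dt^2+d\ell^2).
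\end{equation}

\textbf{Claim:} There is $C_1$ such that $0\le\phi_\ell\le C_1$ and $D^2\phi\ge-C_1P$.

We start with $\phi_1$. The function
$$\lambda=\log A_\ell=\log(\alpha a)+(\alpha-2)\log\rho+\log x+2\log y$$
satisfies $|\lambda_\ell|\le C$ and $D^2\lambda\ge-C(\rho^{-2}dt^2+d\ell^2)$. Since $\phi_1=\log(1+e^\lambda)$ is a convex function of $\lambda$,
$$D^2\phi_1\ge\frac{A_\ell}{1+A_\ell}D^2\lambda\ge-CP$$
by \eqref{P}. Also $(\phi_1)_\ell=A_{\ell\ell}/(1+A_\ell)$ lies between $0$ and $|\lambda_\ell|$.

For $\phi_2$, put $b=(\phi_2)_\ell=\nu B/G$. By Lemma \ref{G},
$$0<b\le C\nu\rho^{-1/a}\le C,\qquad |b_t|\le Cb/\rho,\qquad |(\phi_2)_{tt}|\le C/\rho^2.$$
The formula for $B$ gives $|B_\ell|\le CqB$. Thus
$$b_\ell=b\,(1+b+B_\ell/B)\ge b-Cq.$$
We use the positive term $b\,d\ell^2$ to absorb the mixed derivative:
\begin{align*}
D^2\phi_2&\ge b\,d\ell^2-2Cb\rho^{-1}|dt|\,|d\ell|-C\rho^{-2}dt^2-Cq\,d\ell^2\\
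&\ge-C'(\rho^{-2}dt^2+q\,d\ell^2).
\end{align*}
Together with \eqref{P}, this proves the Claim.

The Hessian of $F$ in $(t,\sigma)$ equals
$$D^2\phi+(m-\phi_\ell)P\ge(m-2C_1)P,$$
and $F_\sigma\ge mA_\sigma>0$. By \eqref{ddc}, we have $dd^cF\ge(m-2C_1)\,dd^cA$ on $\{w\ne 0\}$, and hence on $M$ by continuity. Finally, $dd^cA$ is positive on $\{w\ne 0\}$ by \eqref{P}. It is positive along $w=0$ because $A_{tt}>0$ and $A_\nu>0$ there. So any $m>2C_1$ works.
\end{proof}

\subsection{Proof of Theorem B}

\begin{proof}[Proof of Theorem B]
By \eqref{metric} and Lemma \ref{G},
$$|\nabla t|^2=|\nabla\theta|^2=1/G\le C\rho^{2-2\kappa}.$$
Since $V\ge A_\nu=\alpha\rho^{\alpha-2}yy_\nu$ and $yy_\nu\le a\rho^{2-1/a}$, we also have
$$|\nabla\rho|^2=\frac{t^2}{\rho^2G}+\frac{(yy_\nu)^2}{\rho^2V}\le C\rho^{2-2\kappa}.$$
Hence $\rho^\kappa$ is a proper Lipschitz function, and $g$ is complete.

Let $p=(1,0)\in M$. For $s\ge 1$, let $x_s$ be the point with $t=\theta=0$ and $\rho=s$ on a fixed real ray in $\C^m$. Along this ray $V=1/\nu+\alpha a(1+\nu)^{\alpha a-1}$, so
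$$d(p,x_s)\le\int\sqrt V\,d\nu\le Cs^\kappa.$$

(1) Choose $c_1>0$ so small that, by the gradient bounds, $\rho\asymp s$ and $|t|\le\rho/2$ on the ball of radius $c_1s^\kappa$ about $x_s$. On this ball $y\ge\rho/2$, so $V\ge c\rho^{\alpha-1/a}$. Therefore
$$|\partial_\theta|^2=G+A_t^2/V\le C\rho^{2\kappa-2}\le Cs^{2\kappa-2}.$$
The $\theta$-circles are noncontractible and have length $2\pi|\partial_\theta|$. We take $s=(c_2R)^{1/\kappa}$ with $c_2$ so small that the ball lies in $B_R(p)$. Since $(\kappa-1)/\kappa=-\beta$, statement (1) follows.

(2) We travel from $p$ to $x_j$, go $j$ times around the $\theta$-circle, and return. This loop has length at most $Cj^\kappa+Cj\cdot j^{\kappa-1}$, which gives the upper bound. For the lower bound, let $D=d(\gamma^j\tilde p,\tilde p)\ge\sys(p)>0$. Along a minimal geodesic from $\tilde p$ to $\gamma^j\tilde p$, we have $\rho\le CD^{1/\kappa}$. Hence $|\nabla\theta|\le CD^{1/\kappa-1}$ along it, and $2\pi j\le CD^{1/\kappa}$.

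The two bounds show that every blow-down limit of the orbit is bi-Lipschitz to $(\R,|\cdot|^\kappa)$. This space has Hausdorff dimension $1/\kappa=1+\beta$.
\end{proof}

\section{The length of noncontractible loops}\label{sec_loops}

This section proves Theorem A. Subsection \ref{subsec_gradient} contains the gradient estimate, which is purely Riemannian. Subsection \ref{subsec_sections} constructs twisted sections with uniform bounds, and subsection \ref{subsec_proofA} studies the phases of their quotients.

\subsection{A gradient estimate}\label{subsec_gradient}

\begin{lem}\label{gradient}
Let $X$ be an open $N$-manifold with $\Ric\ge 0$, and let $a,K\ge 0$. Suppose that $\varphi\in L^1_{loc}(B_{8R}(p))$ satisfies
$$\Delta\varphi\ge-K,\qquad \varphi\le a,\qquad \operatorname*{ess\,sup}_{B_R(p)}\varphi\ge-a.$$
Then
$$\fint_{B_R(p)}|\nabla\varphi|\le C(N)\Big(\frac aR+KR\Big).$$
\end{lem}

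\begin{proof}
Since $X$ is non-compact, there is a point $q$ with $d(p,q)=10R$. On $B_{8R}(p)$, the function $r=d(q,\cdot)$ takes values in $[2R,18R]$. Laplacian comparison gives $\Delta r^{-N}\ge 2Nr^{-N-2}$. Thus $w=K(18R)^{N+2}r^{-N}$ satisfies
$$\Delta w\ge K,\qquad 0\le w\le CKR^2,\qquad |\nabla w|\le CKR$$
on this ball. For $\epsilon>0$, the function
$$u=a+\sup w+\epsilon-\varphi-w$$
is positive and superharmonic. Its essential infimum on $B_R(p)$ is at most $\mu:=2a+CKR^2+\epsilon$. By Proposition \ref{analysis}(1), with $\tau=1/N$,
$$\fint_{B_{2R}(p)}u^{1+\tau}\le C\mu^{1+\tau},\qquad \fint_{B_{2R}(p)}u^{1-\tau}\le C\mu^{1-\tau}.$$

Let $\xi$ be a cutoff supported in $\overline{B_{2R}}(p)$, equal to $1$ on $B_R(p)$, with $|\nabla\xi|\le 1/R$. We test $\Delta u\le 0$ against $\xi^2u^{-\tau}$. To justify this, we first replace $u$ by $\min\{u,j\}\in W^{1,2}_{loc}$ and then let $j\to\infty$. The result is
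$$\int_{B_R(p)}u^{-1-\tau}|\nabla u|^2\le\frac{4}{\tau^2R^2}\int_{B_{2R}(p)}u^{1-\tau}.$$
By the Cauchy--Schwarz inequality and volume doubling,
$$\fint_{B_R(p)}|\nabla u|\le\Big(\fint_{B_R(p)}u^{-1-\tau}|\nabla u|^2\Big)^{1/2}\Big(\fint_{B_R(p)}u^{1+\tau}\Big)^{1/2}\le\frac{C\mu}{R}.$$
We add the bound for $\nabla w$ and let $\epsilon\to 0$.
\end{proof}

\subsection{Twisted sections}\label{subsec_sections}

Let $M$ be as in Theorem A. By volume doubling, the conclusion does not depend on the base point, so in case (b) we assume that $\Ric>0$ at $p$. In either case, $M$ carries a Hermitian holomorphic line bundle $L$ whose curvature satisfies
\begin{equation}\label{bundle}
\Theta\ge 0,\qquad \Theta>0\text{ at }p,\qquad \sup_M\mathrm{tr}_\omega\Theta<\infty.
\end{equation}
In case (a), a positive multiple of $\omega$ is the curvature of a unitary connection on some line bundle. This connection defines a holomorphic structure because $\omega$ has type $(1,1)$. In case (b), we take $L=K_M^{-1}$.

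We write $\Gamma=\pi_1(M,p)$ and also denote by $L$ the pullback to any cover of $M$. The fibers of $L$ at $x$ and $\gamma x$ are then identified for $x\in\widetilde M$ and $\gamma\in\Gamma$.

\begin{prop}\label{sections}
There are $k\in\Z_+$ and $C>0$, depending only on $(M,p)$, such that the following holds. For every subgroup $\Lambda\le\Gamma$ and every homomorphism $\chi:\Lambda\to S^1$, there is a nonzero holomorphic section $s_\chi$ of $L^k$ over $\widetilde M$ with\\
(1) $s_\chi(\gamma x)=\chi(\gamma)s_\chi(x)$ for all $\gamma\in\Lambda$;\\
(2) $\fint_{B_R(\tilde p)}\big|\nabla\log|s_\chi|\big|\le CR$ for all $R\ge 1$.
\end{prop}

\begin{proof}
Choose a relatively compact coordinate ball $(U,z)$ centered at $p$, with $\Theta>0$ on $\overline U$. Choose a holomorphic frame $e$ of $L$ over $U$ with $|e(p)|=1$, and a cutoff $\vartheta\in C_c^\infty(U)$ with $0\le\vartheta\le 1$ that equals $1$ near $p$. For $\epsilon\in(0,1)$, let
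$$\psi_\epsilon=n\vartheta\log(|z|^2+\epsilon).$$
These functions are uniformly bounded above, and $dd^c\psi_\epsilon\ge-C\omega$ uniformly in $\epsilon$. We fix $k$ such that $k\Theta+\frac12dd^c\psi_\epsilon\ge\omega$ on $U$ for all $\epsilon$. None of these choices involves $\Lambda$ or $\chi$.

Let $(\hat M,\hat p)=(\widetilde M/\Lambda,\Lambda\tilde p)$, and let $F_\chi$ be the flat unitary line bundle on $\hat M$ defined by $\chi$. Sections of $L^k\otimes F_\chi$ correspond to sections of $L^k$ on $\widetilde M$ that satisfy (1). We identify $U$ with its lift through $\hat p$, extend $\vartheta$ and $\psi_\epsilon$ by zero, and trivialize $F_\chi$ over $U$ by a parallel unit section.

We apply Theorem \ref{L2} to $L^k\otimes F_\chi$, with its metric multiplied by $e^{-\psi_\epsilon}$, and to $v=\bar\partial(\vartheta e^k)$. Since $v$ vanishes near $\hat p$, we obtain solutions of $\bar\partial u_\epsilon=v$ with
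$$\int_{\hat M}|u_\epsilon|^2e^{-\psi_\epsilon}\le C,$$
where $C$ does not depend on $\epsilon$, $\Lambda$, or $\chi$. A weak limit $u$ as $\epsilon\to 0$ is holomorphic near $\hat p$, and $|u|^2|z|^{-2n}$ is integrable there. Hence $u(\hat p)=0$. The section $s_\chi=\vartheta e^k-u$ is holomorphic and satisfies
$$|s_\chi(\hat p)|=1,\qquad \int_{\hat M}|s_\chi|^2\le C.$$

By \eqref{PL} and \eqref{bundle}, we have $\Delta\log|s_\chi|\ge-K$ for a constant $K=K(M,p)$. Consequently, $\Delta|s_\chi|^2\ge-2K|s_\chi|^2$. For $x\in\hat M$ at distance $r$ from $\hat p$, volume comparison gives
$$\vol B_1(x)\ge(1+r)^{-2n}\vol B_1(\hat p)\ge(1+r)^{-2n}\vol B_1(p).$$
Then Proposition \ref{analysis}(2) yields $|s_\chi|^2(x)\le C(1+r)^{2n}$.

Back on $\widetilde M$, the function $\varphi=\log|s_\chi|$ is continuous at $\tilde p$ and vanishes there. For $R\ge 1$, it is at most $CR^2$ on $B_{8R}(\tilde p)$. Lemma \ref{gradient} now gives (2).
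\end{proof}

\subsection{Proof of Theorem A}\label{subsec_proofA}

For a subgroup $\Lambda\le\Gamma$ and a homomorphism $\chi:\Lambda\to S^1$, we define
$$E(\Lambda,\chi)=\{x\in B_R(\tilde p)\ |\ d(x,\gamma x)\le\delta\text{ and }|1-\chi(\gamma)|\ge 1\text{ for some }\gamma\in\Lambda\}.$$

\begin{lem}\label{one_character}
There is $C=C(M,p)$ such that
$$\vol E(\Lambda,\chi)\le C\cdot\delta R\cdot\vol B_R(\tilde p)$$
for all $\Lambda$, $\chi$, $R\ge 1$, and $0<\delta\le 1/2$.
\end{lem}

\begin{proof}
Let $s_\chi$ and $s_1$ be the sections of Proposition \ref{sections} for $\chi$ and for the trivial character of $\Lambda$. We consider the meromorphic function $f=s_\chi/s_1$ and its phase $\zeta=f/|f|$. Away from the zeros of the two sections, $\zeta$ is smooth and $\zeta(\gamma x)=\chi(\gamma)\zeta(x)$. There the Cauchy--Riemann equations give
$$|\nabla\zeta|=\big|\nabla\log|f|\big|\le\big|\nabla\log|s_\chi|\big|+\big|\nabla\log|s_1|\big|.$$
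The zero sets are closed and have real codimension two. Hence $\zeta\in W^{1,1}_{loc}(\widetilde M)$, and Proposition \ref{sections}(2) implies
\begin{equation}\label{phase}
\fint_{B_{2R}(\tilde p)}|\nabla\zeta|\le CR.
\end{equation}

Let $x\in E(\Lambda,\chi)$ lie outside the zero sets, and let $\gamma$ be as in the definition of $E(\Lambda,\chi)$. The function $|\nabla\zeta|$ is $\Lambda$-invariant, and so is $\mathcal M|\nabla\zeta|$. By Proposition \ref{analysis}(3),
$$1\le|1-\chi(\gamma)|=|\zeta(x)-\zeta(\gamma x)|\le C\delta\cdot\mathcal M|\nabla\zeta|(x).$$
The lemma follows from Proposition \ref{analysis}(4) and \eqref{phase}.
\end{proof}

Lemma \ref{one_character} sees only the elements of $\Lambda$ that survive in its abelianization. The next lemma shows that finitely many subgroups suffice.

\begin{lem}\label{subgroups}
There are subgroups $\Lambda_1,\dots,\Lambda_J$ of $\Gamma$ such that every nontrivial element of $\Gamma$ lies in $\Lambda_i-[\Lambda_i,\Lambda_i]$ for some $i$.
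\end{lem}

\begin{proof}
By Theorem \ref{nilpotent}, $\Gamma$ has a normal nilpotent subgroup $\mathcal N$ of finite index. The terms of the derived series of $\mathcal N$ account for the nontrivial elements of $\mathcal N$. For each of the finitely many nontrivial cosets $\gamma\mathcal N$, we add the subgroup $\langle\gamma,\mathcal N\rangle$. Its quotient by $\mathcal N$ is cyclic, so its commutator subgroup lies in $\mathcal N$ and misses $\gamma\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We may assume that $\delta\le 1/2$, since otherwise the inequality holds with $C=2$. For $\Lambda=\Lambda_i$ from Lemma \ref{subgroups}, let
$$E(\Lambda)=\{x\in B_R(\tilde p)\ |\ d(x,\gamma x)\le\delta\text{ for some }\gamma\in\Lambda-[\Lambda,\Lambda]\}.$$
We equip the compact group $\widehat\Lambda=\mathrm{Hom}(\Lambda,S^1)$ with its Haar probability measure. If $\gamma\notin[\Lambda,\Lambda]$, then $\chi(\gamma)$ is uniformly distributed on a nontrivial closed subgroup of $S^1$. At least half of any such subgroup lies at distance at least $1$ from the identity. Hence each $x\in E(\Lambda)$ belongs to $E(\Lambda,\chi)$ for a set of $\chi$ of measure at least $1/2$. By Fubini's theorem and Lemma \ref{one_character},
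$$\vol E(\Lambda)\le 2\int_{\widehat\Lambda}\vol E(\Lambda,\chi)\,d\chi\le C\cdot\delta R\cdot\vol B_R(\tilde p).$$

A point $x\in\widetilde M$ projects to $\{\sys\le\delta\}$ exactly when $d(x,\gamma x)\le\delta$ for some nontrivial $\gamma\in\Gamma$. By Lemma \ref{subgroups}, such points in $B_R(\tilde p)$ lie in $E(\Lambda_1)\cup\dots\cup E(\Lambda_J)$. They therefore occupy a fraction at most $JC\delta R$ of the ball. We apply this with $3R$ in place of $R$ and use Lemma \ref{covering} for the indicator function of $\{\sys\le\delta\}$. This completes the proof.
\end{proof}

\section{Killing potentials}\label{sec_killing}

In this section, $X$ is an open K\"ahler manifold and $H$ is a non-constant Killing potential. The field $Z=J\nabla H$ preserves both $g$ and $\omega$. Hence $Z$ and $\nabla H$ are commuting holomorphic vector fields. The flow of $Z$ is complete, but we do not assume this for $\nabla H$.

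\subsection{A Legendre transform}

Let $\phi_s$ be the flow of $\nabla H$, and let $I_x$ be the maximal interval on which $\phi_s(x)$ is defined. For $s\in I_x$ and $c\in\R$, we put
$$U(x,s)=\int_0^sH(\phi_r(x))\,dr,\qquad \varphi_c(x)=\inf_{s\in I_x}\big(U(x,s)-cs\big)\le 0.$$

\begin{prop}\label{legendre}
Let $x_0\in X$ and $c=H(x_0)$. Then $\varphi_c$ is $\omega$-plurisubharmonic, $\varphi_c(x_0)=0$, and
\begin{equation}\label{equivariance}
\varphi_c(\phi_r(x))=\varphi_c(x)-U(x,r)+cr
\end{equation}
for all $x\in X$ and $r\in I_x$.
\end{prop}

\begin{proof}
Equation \eqref{equivariance} follows from $U(\phi_r(x),s)=U(x,r+s)-U(x,r)$. The function $U(x,\cdot)$ is convex because $U_{ss}=|\nabla H|^2$. At $x_0$, the derivative of $U-cs$ vanishes at $s=0$, so $\varphi_c(x_0)=0$.

On the open set $\Omega=\{(x,s+i\tau)\in X\times\C\ |\ s\in I_x\}$, we consider the holomorphic map
$$\Psi(x,s+i\tau)=\phi_s(e^{\tau Z}x).$$
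We regard $U$ as a function on $\Omega$ that is independent of $\tau$, and we write $\omega$ also for its pullback under the projection $\Omega\to X$.

\textbf{Claim:} $\omega+dd^cU=\Psi^*\omega\ge 0$.

We have $\iota_{\nabla H}\omega=d^cH$ and $U_s=H\circ\Psi$. Thus $\iota_{\partial_s}\Psi^*\omega=d^cU_s$. Since $d^cU(\partial_s)=-U_\tau=0$, Cartan's formula gives $\iota_{\partial_s}dd^cU=d^cU_s$ as well. Therefore $\Psi^*\omega-\omega-dd^cU$ is a closed $(1,1)$-form that is annihilated by $\partial_s$, and hence also by $\partial_\tau$. It is consequently the pullback of its restriction to $X\times\{0\}$, which vanishes. This proves the Claim.

Suppose that $I_x$ has a finite endpoint. Since $X$ is complete, the flow line has infinite length toward that endpoint. By the Cauchy--Schwarz inequality, $\int|\nabla H|^2ds$ diverges there. So $H(\phi_s(x))$ tends to $+\infty$ at a finite right endpoint and to $-\infty$ at a finite left endpoint. It follows that for each $j\in\Z_+$, the function
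$$s\mapsto U(x,s)-cs+s^2/j$$
has a unique critical point in $I_x$, which is a nondegenerate minimum. Its minimum value $\varphi_{c,j}(x)$ is smooth in $x$.

Let $v$ be a local potential for $\omega$. By the Claim, $W=v+U-cs+s^2/j$ is plurisubharmonic in $(x,\zeta)$, where $\zeta=s+i\tau$, and it is independent of $\tau$. Differentiating the equation $W_s=0$ shows that the complex Hessian of $v+\varphi_{c,j}$ is
$$W_{k\bar l}-\frac{W_{k\bar\zeta}W_{\zeta\bar l}}{W_{\zeta\bar\zeta}}.$$
This is a Schur complement of a nonnegative matrix, so it is nonnegative. Hence each $\varphi_{c,j}$ is $\omega$-plurisubharmonic. These functions decrease to $\varphi_c$ as $j\to\infty$, and the limit is finite at $x_0$. Thus $\varphi_c$ is $\omega$-plurisubharmonic.
\end{proof}

\subsection{Proofs of Theorem C and Corollary D}

\begin{proof}[Proof of Theorem C]
Let $x_1,x_2\in B_R$ be points with distinct values $c_i=H(x_i)$. By Proposition \ref{legendre}, we have $\varphi_{c_i}\le 0$ and $\Delta\varphi_{c_i}\ge-n$. The supremum of an $\omega$-plurisubharmonic function on an open set equals its essential supremum. Hence $\varphi_{c_i}$ has essential supremum $0$ on $B_R$, and Lemma \ref{gradient} gives
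$$\fint_{B_R}|\nabla\varphi_{c_i}|\le C(n)R.$$
By \eqref{equivariance}, the difference $\psi=\varphi_{c_1}-\varphi_{c_2}\in W^{1,1}_{loc}(X)$ satisfies
$$\psi(\phi_r(x))=\psi(x)+(c_1-c_2)r$$
wherever both functions are finite. Thus $\langle\nabla\psi,\nabla H\rangle=c_1-c_2$ almost everywhere, and
$$|c_1-c_2|\fint_{B_R}\frac{1}{|\nabla H|}\le\fint_{B_R}|\nabla\psi|\le 2C(n)R.$$
We take the supremum over $x_1$ and $x_2$.
\end{proof}

\begin{proof}[Proof of Corollary D]
We may assume that $Z\ne 0$. Write $Z=J\nabla H$, and let $\epsilon$, $R_i$, $\delta_i$ be as in the definition of a shrinking field. The average of $1/|\nabla H|$ over $B_{R_i}(p)$ is at least $\epsilon/\delta_i$. By Theorem C,
\begin{equation}\label{sublinear}
\osc_{B_{R_i}(p)}H\le C(n)\epsilon^{-1}\delta_iR_i=o(R_i).
\end{equation}

Let $Y\in\mathfrak n$. Since $Y$ preserves $g$ and $J$, we have $J\nabla(Y^jH)=\mathrm{ad}_Y^j(Z)$ for all $j$. By nilpotency, $Y^jH$ is constant for large $j$. Hence, for each $x\in X$, the function $Q(s)=H(e^{sY}x)$ is a polynomial.

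On the other hand, $d(x,e^{sY}x)\le|s|\cdot|Y(x)|$. So there is $c>0$ such that, for large $i$, the points $e^{sY}x$ with $|s|\le cR_i$ lie in $B_{R_i}(p)$. By \eqref{sublinear}, $Q$ has oscillation $o(R_i)$ on $[-cR_i,cR_i]$, which forces $Q$ to be constant. We conclude that $YH\equiv 0$. Therefore $\omega(Y,Z)=YH=0$ and $[Y,Z]=J\nabla(YH)=0$.
\end{proof}

\end{document}
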